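# Monopole-free inflation from supersymmetric Grand Unified Higgs sectors with softly broken $R$-symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a renormalizable supersymmetric grand unified Higgs sector becomes a model of inflation when its cubic couplings are made proportional to a singlet $S$ with a linear term. The only $R$-violating operators are then the Higgs mass terms. For any gauge group, each vacuum with nonzero superpotential extends to a valley with the same unbroken group and the same Higgs mass matrix, and the potential along it is a universal plateau. Monopoles are inflated away and no extra multiplet stays light. Without adjusting any coupling we find $n_s=1-8/(5N)\simeq0.970$, within about $1\sigma$ of both the CMB and the CMB+DESI determinations. In minimal $SU(5)$, gauge coupling unification fixes the last free parameter of the potential and gives $r\simeq1.4\times10^{-3}(1-n_s)$. For this case we prove that the homogeneous fields end in the Standard Model vacuum. The inflationary superpotential has three terms, with one coupling of order unity and two masses within a factor of three of each other. In Heisenberg-symmetric supergravity the tilt obeys $3/(2N)<1-n_s\le8/(5N)$.

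## I. Introduction

One of the original aims of inflation was to remove the magnetic monopoles of Grand Unified Theories (GUTs). The amplitude of the cosmic microwave background (CMB) anisotropies also suggests an energy close to the one at which the supersymmetric gauge couplings meet. It is therefore natural to ask whether the GUT Higgs sector can itself drive inflation. The data now test such models sharply. Planck, ACT, SPT and BICEP/Keck give $r<0.034$ at 95% confidence and [1]

$$
n_s=0.9682\pm0.0032\quad(\text{CMB}),\qquad n_s=0.9728\pm0.0029\quad(\text{CMB+DESI}).\tag{1.1}
$$

The usual starting point is the $R$-symmetric hybrid superpotential $\kappa S(\phi^2-M^2)$ [2]. With a simple gauge group it meets three difficulties. First, the group breaks only when inflation ends, so monopoles form afterwards. Second, the unbroken $R$-symmetry leaves light exotic multiplets [3], which in $SU(5)$ are a colour octet and a weak triplet. Third, fitting the data requires small or adjusted couplings.

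Smooth and shifted hybrid inflation [4–6] remove the first difficulty but not the second. Unification must then be repaired with additional split multiplets [5,7], and the tilt is usually adjusted through Kähler or soft terms. Recent fits to ACT data based on $U(1)_{B-L}$ or flipped $SU(5)$ [8] avoid these issues by not breaking a simple group.

Another approach is to break the $R$-symmetry explicitly [9]. Wan and Zhang [10] included all renormalizable $R$-violating terms and obtained a Mexican-hat potential with no light exotics. Their trajectory, however, has unbroken GUT symmetry, so the monopoles return. It also spans more than ten Planck units in global supersymmetry, and it needs couplings as small as $10^{-7}$, which they account for by a choice of $R$-charges.

Their potential is now disfavoured by (1.1). With $z=(1-2x/d)^2$ and $G=(z-1-\ln z)/(1-z)^2$, their slow-roll formulae become $r\simeq16zG/N$ and $1-n_s\simeq(1+3z)G/N$. At $N=60$ e-folds, $r<0.034$ requires $z\lesssim0.06$. This gives $n_s\lesssim0.959$, about $3\sigma$ below the lower value in (1.1).

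Here we remove all three difficulties together by breaking the $R$-symmetry only softly. The closest earlier model is that of Rehman and Zubair [6], whose inflationary superpotential is our $SU(5)$ example without the mass term. Their model has a massless octet and triplet, a valley $\Phi\propto S^{-2}$, and $n_s=1-7/(4N)$ in global supersymmetry. The mass term changes the vacuum, the valley and the predictions. Inverse-power plateaus and their tilt are known from mutated hybrid inflation [11]. What is new here is that one such plateau follows from an arbitrary renormalizable GUT while preserving its spectrum, and that unification fixes its scale.

Section II defines the model for a general group and for $SU(5)$. Section III derives the potential, its stability, the observables and the supergravity corrections. Section IV discusses the sizes of the parameters, and Section V summarizes. We set $M_P=2.435\times10^{18}$ GeV to one.

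## II. The Model

Let $\Phi^i$ denote all Higgs superfields of a GUT, in arbitrary representations, and let $S$ be a singlet. All fields are canonically normalized, and supersymmetry is global until Section III C.

As in [6], we use a $U(1)_R$ with $R_S=2$ and $R_\Phi=0$, and a $Z_3$ under which $\Phi$ has charge 1. We break both with a single mass spurion $m$ of $R$-charge 2 and $Z_3$ charge 1. Matter fields have $R=1$ and $Z_3$ charge 1, which allows the usual Yukawa couplings.

By holomorphy, each term in the Higgs superpotential contains exactly one factor of $S$ or of $m$. The former multiplies invariants of degree $0,3,6,\dots$ in $\Phi$, and the latter invariants of degree $2,5,\dots$. Up to relative corrections of order $\Phi^3\lesssim10^{-5}$, the most general superpotential is therefore

$$
W=S\left[M^2+I_3(\Phi)\right]+W_2(\Phi),\tag{2.1}
$$

where $I_3$ is cubic and $W_2\propto m$ is quadratic. The operators $S^2$, $S^3$ and $S\Phi^2$, which carry the small coefficients in [10], are forbidden.

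The operator $SI_3$ is Planck suppressed. It can also be generated by the renormalizable terms $M_*A_iB^i-SA_i\Phi^i+\tfrac13M_*B^i\partial_iI_3$, on integrating out heavy fields $A$ and $B$.

Let $\Phi_1$ be a $D$-flat critical point of $W_2+I_3$ with critical value $W_1\neq0$. Define

$$
S_0^3=\frac{2W_1}{M^2},\qquad \Phi_0=\frac{\Phi_1}{S_0},\qquad W_3=S_0I_3 .\tag{2.2}
$$

By homogeneity, $\Phi_0$ is a supersymmetric vacuum of the renormalizable superpotential $W_{\rm GUT}=W_2+W_3$, which we call the parent theory. Its value there is

$$
W_G\equiv W_{\rm GUT}(\Phi_0)=\frac{W_1}{S_0^2}=\frac12M^2S_0 .\tag{2.3}
$$

No relation among the parameters has been imposed. Conversely, every parent theory with $W_G\ne0$ arises in this way, by choosing $I_3=M^2W_3/(2W_G)$. We choose phases so that $M^2$, $S_0$ and $W_G$ are positive.

Now change variables to

$$
w=\frac{S_0}{S},\qquad \Phi=w\Phi_0+\chi .\tag{2.4}
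$$

Homogeneity gives $W_2(\Phi)+W_3(\Phi)/w=w^2W_{\rm GUT}(\Phi_0+\chi/w)$. Expanding this cubic polynomial about its critical point yields the exact identity

$$
\boxed{\,W=M^2S+W_G\frac{S_0^2}{S^2}+\frac12\mathcal M_{ij}\chi^i\chi^j+\frac{S}{S_0}W_3(\chi)\,}\tag{2.5}
$$

where $\mathcal M_{ij}=\partial_i\partial_jW_{\rm GUT}(\Phi_0)$ is the mass matrix of the parent theory. The identity has three consequences.

1. On the curve $\chi=0$, all $D$-terms and Higgs $F$-terms vanish. The unbroken group is that of the parent vacuum for every finite $S\neq0$.
2. On this curve $\partial_i\partial_jW=\mathcal M_{ij}$ does not depend on $S$. Any doublet–triplet splitting of the parent theory, whether tuned or of missing-partner or Dimopoulos–Wilczek type, holds along the whole curve.
3. The point $S=S_0$, $\chi=0$ is a supersymmetric vacuum, with quadratic terms $3W_G(\delta S/S_0)^2+\tfrac12\chi\mathcal M\chi$. The rank of the mass matrix exceeds that of $\mathcal M$ by one, so there is no new massless multiplet. Fields charged under the unbroken group cannot mix with $S$ and keep exactly their parent masses.

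The theorems of [3] do not apply, because this vacuum preserves no $R$-symmetry beyond matter parity.

Our main example is minimal $SU(5)$, with an adjoint $\Sigma$ normalized by $K={\rm Tr}\,\Sigma^\dagger\Sigma$:

$$
W=S\left(M^2-c\,{\rm Tr}\,\Sigma^3\right)+\frac m2{\rm Tr}\,\Sigma^2 .\tag{2.6}
$$

The fundamental Higgs fields enter through $\bar H(m_H-c_HS\Sigma)H$, with the usual tuning that keeps the doublets light. For $\Sigma=v\,{\rm diag}(-2,-2,-2,3,3)$ we have ${\rm Tr}\,\Sigma^2=30v^2$ and ${\rm Tr}\,\Sigma^3=30v^3$. The vacuum is then

$$
v_0^3=\frac{M^2}{30c},\qquad S_0=\frac{m}{3cv_0},\qquad W_G=5mv_0^2 .\tag{2.7}
$$

The octet and triplet have the common mass $M_\Sigma=5m$, and the heavy gauge bosons have $M_X=5gv_0$. Hence

$$
W_G=\frac{M_G^3}{25g^2},\qquad M_G^3\equiv M_X^2M_\Sigma .\tag{2.8}
$$

This is exactly the combination of masses that the low-energy gauge couplings determine [12]. At one loop [13],

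$$
\left(\frac5{\alpha_1}-\frac3{\alpha_2}-\frac2{\alpha_3}\right)_{m_Z}=\frac1{2\pi}\left[12\ln\frac{M_G^3}{m_Z^3}+4\ln\frac{M_2M_3}{m_Z^2}\right],\tag{2.9}
$$

where $M_2$ and $M_3$ are the wino and gluino masses.

The two-loop analysis of [13] gives $M_G\simeq1.9\times10^{16}$ GeV for $M_2=200$ GeV and $M_3=700$ GeV. Scaling by $(M_2M_3)^{-1/9}$ to $M_2=1$ TeV and $M_3=3$ TeV gives our reference value $M_G=1.4\times10^{16}$ GeV. With $g^2=0.5$, this corresponds to $W_G=1.52\times10^{-8}$.

## III. Inflationary scenario

### A. General discussions

**The potential.** Assume that the parent theory has no massless neutral field other than Goldstone modes, and set the fields charged under the unbroken group to zero. Write $F_i=\partial W/\partial\Phi^i$. Differentiating (2.5) with respect to $S$ at fixed $\Phi$ gives

$$
F_S=M^2(1-w^3)+\frac{w^2}{S_0}\Phi_0^iF_i+\frac{W_3(\chi)}{S_0},\qquad F_i=\mathcal M_{ij}\chi^j+\frac{\partial_iW_3(\chi)}{w}.\tag{3.1}
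$$

At large $|S|$ we can use the $F_i$ as coordinates on the massive directions. The minimum of $|a+b^iF_i|^2+\sum_i|F_i|^2$ is $|a|^2/(1+|b|^2)$, attained for $F\propto\bar b$. In our case $\bar b\propto\bar\Phi_0$, which lies in the range of $\mathcal M$ because $D$-flatness makes $\Phi_0$ orthogonal to the Goldstone modes.

The minimum has $\chi=O(w^2)$. Both $W_3(\chi)$ and the $D$-terms therefore affect $V$ only at order $w^6$, and

$$
V=M^4\left[1-2\,{\rm Re}\,w^3-\tau^2|w|^4+O(w^6)\right],\qquad \tau\equiv\frac{|\Phi_0|}{S_0}.\tag{3.2}
$$

The kinetic term along the valley is canonical up to $O(w^4)$.

Set $S=xe^{i\theta}/\sqrt2$ and $x_0=\sqrt2S_0$. The leading term ${\rm Re}\,w^3$ is harmonic, so slow roll conserves its conjugate, which is proportional to $\sin3\theta/x^3$. A field rolling inward from $x_i$ thus has $|\sin3\theta|\le(x/x_i)^3$ and approaches one of three equivalent rays. We take $\theta=0$, about which corrections to the observables are quadratic in $\theta$.

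On this ray the $\tau^2$ term is absorbed, to first order, by shifting $x$ by $\tau^2x_0/6$. The result is

$$
V_{\rm inf}=M^4\left(1-\frac{2x_0^3}{x^3}\right),\qquad M^2x_0=2\sqrt2\,W_G .\tag{3.3}
$$

The gauge group and representations enter only through the number $W_G$.

**Radiative corrections.** The one-loop Kähler potential is a sum of terms $\mu^2(\ln\mu^2-1)$ over the chiral and vector masses $\mu$ [14]. In ordinary hybrid inflation $\mu\propto S$, which produces a logarithmic slope. Here the Higgs mass matrix is constant, the mixing $\partial_S\partial_iW$ is $O(w^2)$, and the vector masses are proportional to $|w|$.

The $S$-dependent correction to $K$ is therefore $O(|w|^2\ln|w|)$. It has the form of the tree-level term $|w\Phi_0|^2$ and only renormalizes $\tau^2$ in (3.2). No coupling has to be small to protect the plateau.

**Stability and exit in $SU(5)$.** Define $s=S/S_0$, $y=v/v_0$ and $u=1-sy$, all complex. From (2.7), $\tau=\sqrt{30}\,v_0/S_0$ and $M^2/S_0=m\tau^2/3$. The exact potential of the two neutral fields is

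$$
\frac{V}{M^4}=|1-y^3|^2+\frac9{\tau^2}|y|^2|u|^2 .\tag{3.4}
$$

The energy density cannot increase in an expanding universe. After the pivot scale leaves the horizon, the homogeneous fields therefore stay in a region $V\le E_*<M^4$.

In this region $|1-y^3|\le\sqrt{E_*}/M^2<1$. This keeps $y$ away from zero and confines it to one of three disjoint lobes, each containing one cube root of unity. Thus $SU(5)$ is never restored, and the fields cannot pass between the three degenerate vacua. Equation (3.4) also gives

$$
|y|<2^{1/3},\qquad \frac{9|u|^2}{\tau^2}<2|y|-|y|^4\le\frac{3}{2^{4/3}},\qquad\text{so}\quad|u|<0.364\,\tau .\tag{3.5}
$$

The region is therefore compact. The Hessian of $W(s,y)$ has determinant proportional to $y^4\neq0$, so every stationary point of $V$ in the region has vanishing $F$-terms. Hubble friction then drives the fields to the unique Standard Model vacuum of their lobe.

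It remains to check the charged fields. Each has a supersymmetric mass $\mu_a=m_a(1+k_asy)$, with the following coefficients.

| Field | $(8,1)$ | $(1,3)$ | $(3,2)$ | Colour-triplet Higgs | Higgs doublets |
|---|---|---|---|---|---|
| $m_a$ | $m$ | $m$ | $m$ | $m_H$ | $m_H$ |
| $k_a$ | $4$ | $-6$ | $-1$ | $2/3$ | $-1$ |

The $F$-term scalar masses squared are $|\mu_a|^2\pm|B_a|$. With $\sigma=\sqrt{30}\,v$,

$$
B_a=\bar F_S\partial_S\mu_a+\bar F_\sigma\partial_\sigma\mu_a=m\,m_ak_a\,\beta,\qquad \beta=\frac{\tau^2}{3}y(1-\bar y^3)+\bar u\bar ys .\tag{3.6}
$$

For $\tau\le1$, Eq. (3.5) and $|ys|=|1-u|$ imply $|\beta|<0.420+0.364\times1.364<0.92$. Throughout the accessible region, the octet and triplet scalars then satisfy

$$
\begin{aligned}
m_8^2/m^2&>(5-4\times0.364)^2-4\times0.92>8.8,\\
m_3^2/m^2&>(5-6\times0.364)^2-6\times0.92>2.4 .
\end{aligned}\tag{3.7}
$$

The same estimate gives a mass squared above $2m_H^2-0.62\,mm_H$ for the colour-triplet Higgs. This is positive for $m_H>m$, which we assume.

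The physical $(3,2)$ scalars receive an additional $D$-term mass squared $M_X^2|y|^2$. Since $|\beta|-|u|^2\le|y|/3+|u|<0.85|y|^{1/2}$, their total mass squared exceeds $M_X^2|y|^2-0.85\,m^2|y|^{1/2}$. The parameters found below have $M_X>14m$ and $|y|\gtrsim x_0/x_*\simeq0.06$, so this too is positive. No superheavy charged scalar becomes tachyonic, either during inflation or during the homogeneous oscillations that follow.

The Higgs doublets are massless in the vacuum and need separate treatment. On the real valley, $\partial_yV=0$ reads $\tau^2y(1-y^3)/3=u(2u-1)$, so that $\beta=u^2$ exactly. Their masses squared are then $m_H(m_H\pm m)u^2>0$, and they stay at the origin during inflation.

The theory also has an $SU(4)\times U(1)$ valley, where the coefficient of $S^{-2}$ in (2.5) is smaller by a factor $2/27$, and a flat valley at $\Sigma=0$. At large real $S$ the Standard Model valley is the lowest of the three. We assume that inflation starts in it.

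### B. Observables

Let $P=V'/V=6x_0^3/x^4$. At leading order in slow roll, the number of e-folds is

$$
N=\int^{x_*}\frac{dx}{P}\simeq\frac{x_*^5}{30x_0^3},\tag{3.8}
$$

where the lower limit, at $|\eta|=1$, contributes only $4/5$. It follows that $P_*=x_*/(5N)$ and $\eta_*=-4/(5N)$. Since $\epsilon=P^2/2$ is negligible, the tilt and its running are

$$
n_s=1-\frac{8}{5N},\qquad \frac{dn_s}{d\ln k}=-\frac{8}{5N^2}.\tag{3.9}
$$

This is the inverse-cubic case of [11]. Higher orders in slow roll affect $n_s$ at the level $N^{-2}\ln N\sim10^{-3}$.

The amplitude is $A_s=M^4/(12\pi^2P_*^2)$. Combining it with the second relation in (3.3) gives

$$
P_*x_0=q,\qquad q\equiv W_G\sqrt{\frac{2}{3\pi^2A_s}} .\tag{3.10}
$$

Multiplying $P_*x_*^4=6x_0^3$ by $P_*^3$ gives $P_*x_*=(6q^3)^{1/4}$. Since $r=8P_*^2=8P_*x_*/(5N)$, we obtain

$$
\boxed{\,\frac{r}{1-n_s}=(6q^3)^{1/4}\,}\tag{3.11}
$$

This relation holds for every parent theory and is independent of $N$, and hence of reheating. In minimal $SU(5)$, Eq. (2.8) and $A_s=2.1\times10^{-9}$ give $q=8.62\times10^{-5}$ at the reference point, so

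$$
r=1.40\times10^{-3}\,(1-n_s)\left(\frac{M_G}{1.4\times10^{16}\ {\rm GeV}}\right)^{9/4}.\tag{3.12}
$$

No superpotential parameter remains in this expression.

For matter-like oscillations followed by radiation domination at temperature $T_R$, the standard matching formula [15] at $k_*=0.05\ {\rm Mpc}^{-1}$ gives

$$
N\simeq54.3+\frac13\ln\frac{T_R}{9\times10^{14}\ {\rm GeV}} .\tag{3.13}
$$

Table 1 lists the predictions, using $M^4=\tfrac32\pi^2A_sr$ and $x_*^2=5N(6q^3)^{1/4}$.

**Table 1.** Predictions of minimal $SU(5)$ for $M_G=1.4\times10^{16}$ GeV.

| $N$ | $T_R$ (GeV) | $n_s$ | $dn_s/d\ln k$ | $r$ | $M$ (GeV) | $S_*/M_P$ |
|---|---|---|---|---|---|---|
| 50 | $2\times10^{9}$ | 0.9680 | $-6.4\times10^{-4}$ | $4.5\times10^{-5}$ | $2.6\times10^{15}$ | 0.42 |
| 53 | $2\times10^{13}$ | 0.9698 | $-5.7\times10^{-4}$ | $4.2\times10^{-5}$ | $2.6\times10^{15}$ | 0.43 |
| 54 | $4\times10^{14}$ | 0.9704 | $-5.5\times10^{-4}$ | $4.1\times10^{-5}$ | $2.6\times10^{15}$ | 0.43 |

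At $N=53$, which we use from now on, the tilt is $0.5\sigma$ above the CMB value in (1.1) and $1.0\sigma$ below the CMB+DESI value. The inflaton is sub-Planckian, with $x_*=0.61$ and $x_0=0.0375$. The Hubble rate is $H=1.6\times10^{12}$ GeV, far below the masses of the heavy fields.

### C. Supergravity corrections

Because $S_*\simeq0.4$, a generic Kähler potential would spoil (3.3), and so would the minimal one. We protect the plateau with a Heisenberg symmetry [16]. This makes $K$ depend on a modulus $T$ and on the other chiral fields $z^I$ through one combination:

$$
K=k(\rho)=-3\ln\Omega(\rho),\qquad \rho=T+\bar T-\frac13\sum_I|z^I|^2 .\tag{3.14}
$$

The modulus stabilization of [17] uses $W=0$ during inflation. Here $W\ne0$, so we must compute the response of $\rho$.

The Kähler metric is $k''|dT-\bar z_Idz^I/3|^2-(k'/3)|dz|^2$. It is diagonal in the frame $\partial_T$, $\partial_I+(\bar z_I/3)\partial_T$, in which the covariant derivatives of $W$ are $k'W$ and $\partial_IW$. The exact $F$-term potential is therefore

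$$
V=\frac1{\Omega^2}\left[\frac{V_{\rm g}}{\Omega'}+\frac{3\,\Omega''\,|W|^2}{\Omega'^2-\Omega\Omega''}\right],\qquad V_{\rm g}=\sum_I|\partial_IW|^2 .\tag{3.15}
$$

In the vacuum, $V_{\rm g}=0$ and $W=3W_G\ne0$. A stable Minkowski minimum then requires a double zero of $\Omega''$. One of these two conditions locates $\rho$, and the other is the usual tuning of the cosmological constant. After shifts and rescalings, the generic expansion about such a point is

$$
\Omega=\rho+\frac{\delta^4}{\Lambda^2}+\dots,\qquad\delta=\rho-1 .\tag{3.16}
$$

This is a Heisenberg-invariant version of the quartic stabilization of [18]. We keep the terms shown and impose no further condition for inflation.

For $|\delta|\ll\Lambda\ll|S|$, Eq. (3.15) becomes $V\simeq V_{\rm g}(1-2\delta)+36\delta^2|W|^2/\Lambda^2$. On the valley $W\simeq M^2S$, so the modulus sits at $\delta=\Lambda^2/(36|S|^2)$. Its mass is $m_\rho=12|S|H/\Lambda\gg H$. The expansion is consistent when $\Lambda^2\ll108|S|^4$, which holds throughout slow roll for $\Lambda\lesssim0.1$. Eliminating $\delta$ gives

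$$
V_{\rm inf}=M^4\left(1-\frac{2x_0^3}{x^3}-\frac{\Lambda^2}{18x^2}\right).\tag{3.17}
$$

No inflaton mass term appears. The modulus loop changes $V$ by about $m_\rho^4/64\pi^2\simeq2\times10^{-7}(0.03/\Lambda)^4M^4$ times a logarithm. For $\Lambda\gtrsim0.03$ this is at most about 1% of the term $2x_0^3M^4/x_*^3\simeq5\times10^{-4}M^4$.

The last term in (3.17) can dominate the slope, but it barely changes the tilt. To see this, define

$$
h=\frac{V}{V'}=\frac{x^4}{6x_0^3(1+t)},\qquad t=\frac{\Lambda^2x}{54x_0^3}.\tag{3.18}
$$

At leading order, $N=\int_0^xh\,dx$ and $1-n_s=2h'/h^2$. Direct differentiation gives

$$
\frac{d}{dx}\frac{h^2}{h'}=h\left(2-\frac{hh''}{h'^2}\right)=\frac43\,h\left[1-\frac1{(4+3t)^2}\right].\tag{3.19}
$$

For $t\ge0$ the right-hand side lies between $5h/4$ and $4h/3$. Since $h^2/h'$ vanishes at $x=0$, integration yields $5N/4\le h^2/h'<4N/3$. Equivalently,

$$
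\boxed{\,1-\frac{8}{5N}\le n_s<1-\frac{3}{2N}\,}\tag{3.20}
$$

for any relative size of the two terms. At $N=53$ the interval is $0.9698\le n_s<0.9717$, all of which lies within $1.1\sigma$ of both values in (1.1).

For small $t_*$ we have $N=x_*^5(1-5t_*/6)/(30x_0^3)$ and $P_*=x_*(1+t_*/6)/(5N)$. Together with (3.10), these multiply $r$ by $1+5t_*/12$ at fixed $N$. For $\Lambda=0.03$ one finds $t_*\simeq0.2$, which is an 8% increase.

The vacuum has $m_{3/2}=3W_G\simeq10^{11}$ GeV. As usual in no-scale models, this does not set the visible soft terms, since (3.15) reduces to $V_{\rm g}$ at $\rho=1$. We do not compute the superpartner spectrum. The gaugino masses are inputs, and they enter (3.12) only as $r\propto(M_2M_3)^{-1/4}$.

## IV. Hierarchy problem

The superpotential (2.6) has three parameters, of which $A_s$ and $M_G$ fix two. Write $\zeta=M_G/(1.4\times10^{16}\ {\rm GeV})$. Equations (2.3), (2.7) and (3.12) give

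$$
\begin{aligned}
M&=2.6\times10^{15}\,\zeta^{9/16}\ {\rm GeV},&\qquad S_0&=6.5\times10^{16}\,\zeta^{15/8}\ {\rm GeV},\\
m/M&=0.25\,c^{2/3}\zeta^{27/16},&\qquad \tau&=0.70\,c^{-1/3}\zeta^{-3/2}.
\end{aligned}\tag{4.1}
$$

For $\zeta=1$, the sufficient stability condition $\tau\le1$ is simply $c\ge0.34$. Table 2 shows some representative choices.

**Table 2.** Parameters and heavy masses for $\zeta=1$. All rows give the same $A_s$, $n_s$ and $r$ at leading order.

| $c$ | $m/M$ | $\tau$ | $M_\Sigma$ (GeV) | $M_X$ (GeV) |
|---|---|---|---|---|
| 1 | 0.25 | 0.70 | $3.3\times10^{15}$ | $2.9\times10^{16}$ |
| 1.5 | 0.33 | 0.61 | $4.3\times10^{15}$ | $2.5\times10^{16}$ |
| 2 | 0.40 | 0.55 | $5.2\times10^{15}$ | $2.3\times10^{16}$ |

In [10], five couplings between $10^{-7}$ and $10^{-1}$ are brought into the range 0.3–3 by extracting suppression factors, with fractional $R$-charges chosen for the purpose. In the last two rows of Table 2, both $c$ and $m/M$ lie in that range with no suppression factor.

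The argument can also be reversed. Solving (4.1) for $\zeta$, the CMB amplitude alone implies

$$
M_G=3.2\times10^{16}\ {\rm GeV}\times\left(\frac{m}{c^{2/3}M}\right)^{16/27}.\tag{4.2}
$$

A superpotential with one mass scale and coefficients of order unity therefore reproduces the order of magnitude of the unification scale from cosmological data.

## V. Summary

We have shown that soft $R$-symmetry breaking turns a renormalizable supersymmetric GUT vacuum with $W_G\neq0$ into the endpoint of an inflationary valley. The identity (2.5) keeps the gauge symmetry broken along the valley and preserves the charged spectrum of the parent theory, for any gauge group.

Compared with [10], the model dilutes monopoles, agrees with current data at a realistic number of e-folds, has a sub-Planckian inflaton, and includes supergravity corrections. Compared with the monopole-free $SU(5)$ models [5–7], it has no light exotics, needs no additional multiplets to restore unification, and predicts the tilt instead of fitting it. The cost is one type of Planck-suppressed operator and, in supergravity, a modulus with Heisenberg symmetry.

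The analysis has the following limits. The exit was proved for homogeneous fields in globally supersymmetric $SU(5)$, and we have not studied nonlinear preheating or the later evolution of $T$. For other parent theories, the stability of charged massless modes must be checked as it was here for the doublets. The initial valley, the origin of the scale $m\sim M$, and the doublet–triplet tuning of minimal $SU(5)$ are assumed.

For $50\le N\le54$ the model predicts $0.968\lesssim n_s\lesssim0.972$ and a running of about $-6\times10^{-4}$. A measurement clearly inconsistent with these values would exclude it. A detection of tensor modes at $r\sim10^{-3}$ would exclude its minimal $SU(5)$ version.
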